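# A short proof of the $L_p$ dual Minkowski theorem for unbounded convex sets, for all $p\ne q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ai, Yang and Ye solved the $L_p$ dual Minkowski problem for unbounded convex sets in a cone in two cases: for compactly supported measures when $0\neq p\ne q$, and for all finite measures when $p\le 0$ and $p<q$. We give one short, self-contained proof of both theorems. It works for every nonzero finite measure and all $p\neq q$, and this range of exponents is optimal.

## 1. Introduction

### The problem

Let $C\subset\mathbb R^n$, $n\ge2$, be a pointed closed convex cone with nonempty interior, and let $C^\circ=\{y: y\cdot x\le 0\text{ for all }x\in C\}$. Put
$$\Omega=S^{n-1}\cap\operatorname{int}C,\qquad U=S^{n-1}\cap\operatorname{int}C^\circ .$$
We write $dv$ for spherical Lebesgue measure.

Let $K\subset C\setminus\{o\}$ be nonempty, closed and convex, with support function $h_K(u)=\sup_{x\in K}u\cdot x$. We say that $K$ is *determined by* $\omega\subset U$ if it is the intersection of $C$ with a family of closed half-spaces whose outer unit normals lie in $\omega$. The set $K$ is *$C$-compatible* (a *$C$-pseudo-cone*) if it is determined by $U$. It is *$C$-full* if, in addition, $C\setminus K$ is bounded.

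For $C$-compatible $K$ and $v\in\Omega$, let $\rho_K(v)=\min\{r>0:rv\in K\}$. For a Borel set $\eta\subset U$, let $\alpha_K^*(\eta)$ be the set of $v\in\Omega$ such that some $u\in\eta$ is an outer normal of $K$ at $\rho_K(v)v$. The dual curvature measures of $K$ are the possibly infinite measures on $U$ given by
$$\widetilde C_q(K,\eta)=\kappa\int_{\alpha_K^*(\eta)}\rho_K(v)^q\,dv,\qquad 
\widetilde C_{p,q}(K,\eta)=\int_\eta(-h_K)^{-p}\,d\widetilde C_q(K,\cdot).$$
As in [1], $\kappa=1/n$ for $q\ne0$, and $\kappa=1$ for $q=0$. The measure $\widetilde C_{p,0}$ is also written $J_p^*$. The set $K$ is *$(C,p,q)$-close* if $\widetilde C_{p,q}(K,U)<\infty$.

Given a nonzero finite Borel measure $\mu$ on $U$, the $L_p$ dual Minkowski problem asks for $K$ with $\widetilde C_{p,q}(K,\cdot)=\mu$.

### Previous results

The main results of Ai, Yang and Ye [1, Theorems 1.1 and 1.2] are as follows.

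* **(A)** If $p\ne0$, $p\ne q$, and $\mu$ is concentrated on a compact subset of $U$, then there is a $C$-full solution.
* **(B)** If $p\le0$ and $p<q$, then there is a $(C,p,q)$-close solution for every $\mu$.

These results build on Schneider [8, 9] (for $q=n$, $p\in\{0,1\}$), on Yang, Ye and Zhu [14] (for $q=n$ and compact support), and on Li, Ye and Zhu [5] (for $p=0$, with $q>0$, or with $q\neq0$ and compact support).

Several other ranges have been studied. Ai, Ye and Zhu [2] treat finite measures for $q=n$, $0<p<1$. Schneider [13] treats $p=0$, $q<0$, even for measures on the closure of $U$. His weighted Minkowski theorem [11] concerns a range that includes $p=1$, $0<q<1$; for noncompact support, see the remark in [12, Section 5]. Chen and Tu [3] study the problem with smooth data.

The only proof of (A) and (B) that I know is the one in [1], which follows Schneider's two-stage scheme.

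1. For compact support, a functional is minimized over Wulff shapes. This uses variational formulas for the dual volume and dual entropy, together with compactness and continuity lemmas from [5, 8].
2. For general $\mu$, the set $U$ is exhausted by compact sets. The distances of the approximate solutions from the origin are bounded above and below; this is where $p\le0$ and $p<q$ are used. A diagonal selection and a localized weak continuity argument then give the limit.

### What is new

> **Theorem.** Let $p,q\in\mathbb R$ with $p\ne q$, and let $\mu$ be a nonzero finite Borel measure on $U$. There is a $C$-compatible set $K$ with $\widetilde C_{p,q}(K,\cdot)=\mu$. If $\mu$ is concentrated on a compact set $\omega\subset U$, then $K$ can be chosen to be determined by $\omega$ and $C$-full.

Since $\mu$ is finite, $K$ is $(C,p,q)$-close. So the Theorem contains (A) and (B). To my knowledge, the statement for all finite measures and all $p\neq q$ is new.

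The main contribution is the proof. We work with the concave function $1/\rho_K$ and solve the equation only up to a constant factor. We are then free to normalize the function at one point, which makes compactness automatic. A single continuity lemma gives both the solution for finitely many atoms and the passage to general measures. The proof needs no variational formula, no exhaustion, no convergence theory of unbounded sets, and no case distinction on $p$ and $q$.

Besides basic measure theory, we use three classical facts.

* **(F1)** A finite concave function on an open convex subset of $\mathbb R^n$ is differentiable almost everywhere, and its gradient is continuous on the set where it exists [7, Theorem 25.5].
* **(F2)** A pointwise bounded sequence of concave functions on such a set has a pointwise convergent subsequence [7, Theorem 10.9].
* **(F3)** (The KKM lemma [4].) Let $F_1,\dots,F_N$ be closed subsets of the simplex $\Delta=\{t\in[0,1]^N:\sum t_i=1\}$. If every $t\in\Delta$ lies in some $F_i$ with $t_i>0$, then $\bigcap_iF_i\neq\emptyset$.

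Fact (F3) is only a convenience: Remark 1 replaces it by a few lines of calculus.

Several ingredients have precedents. Approximation by discrete data, and topological arguments for the discrete problem, go back to Minkowski and Aleksandrov. Our use of (F3) is the one familiar from fair division and mass partition; see [6]. The lower bound in (4) below is an analytic version of an estimate of Schneider [10, Lemma 7].

## 2. Proof of the Theorem

Let $\mathcal G$ be the set of concave functions $g:\operatorname{int}C\to(0,\infty)$ that are positively homogeneous of degree one. Such functions are superadditive. By (F1) and homogeneity, each $g\in\mathcal G$ is differentiable at almost every $v\in\Omega$. At such a point, concavity and Euler's identity give
$$g(x)\le\nabla g(v)\cdot x\quad\text{for all }x\in\operatorname{int}C,\qquad\text{with equality at }x=v. \tag{1}$$
Here $\nabla$ is the gradient in $\mathbb R^n$. In particular $\nabla g(v)\ne o$, so we may define, almost everywhere on $\Omega$,
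$$\alpha_g=-\frac{\nabla g}{|\nabla g|},\qquad w_g=\kappa\,|\nabla g|^p\,g^{-q}>0 .$$
Let $m_g$ be the image of the measure $w_g\,dv$ under $\alpha_g$. It is a Borel measure on the whole sphere, with total mass $|m_g|\in(0,\infty]$. Clearly
$$m_{sg}=s^{p-q}m_g\qquad(s>0).$$
Measures on $U$ are extended by zero to the sphere. We shall solve $m_g=\mu$ and then read off $K$ from $g$.

We need two elementary bounds. Fix a point $e$ such that the closed unit ball centred at $e$ lies in $\operatorname{int}C$. For $v\in\Omega$ we have $g(e)\ge g(v)+g(e-v)$. Together with (1), this gives
$$g(v)\le g(e)\le|e|\,|\nabla g(v)|, \tag{2}$$
where the second inequality holds wherever the gradient exists. Also, by compactness, for each compact $\omega\subset U$ there is $\varepsilon\in(0,1)$ with
$$-u\cdot x\ge\varepsilon|x|\qquad(u\in\omega,\ x\in C). \tag{3}$$

### Step 1. Continuity

**Lemma 1.** *Let $g_j,g\in\mathcal G$ and $g_j\to g$ pointwise. Then $|m_g|\le\liminf|m_{g_j}|$. For every continuous $\varphi:S^{n-1}\to\mathbb R$ with support in $U$,*
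$$\int\varphi\,dm_{g_j}\to\int\varphi\,dm_g,$$
*and all these integrals are finite.*

*Proof.* At almost every $v\in\Omega$, the functions $g$ and $g_j$ are all differentiable. For such $v$, any $z\in\mathbb R^n$ and small $s>0$, concavity gives
$$\nabla g_j(v)\cdot z\ge \frac{g_j(v+sz)-g_j(v)}{s}.$$
Letting $j\to\infty$ and then $s\to0$, we get $\liminf\nabla g_j(v)\cdot z\ge\nabla g(v)\cdot z$. Applying this to $\pm z$ shows that $\nabla g_j(v)\to\nabla g(v)$. Hence $\alpha_{g_j}\to\alpha_g$ and $w_{g_j}\to w_g$ almost everywhere. The first claim now follows from Fatou's lemma.

Take $\varepsilon$ from (3) for $\omega=\operatorname{supp}\varphi$. If $\alpha_{g_j}(v)\in\omega$, then $g_j(v)=\nabla g_j(v)\cdot v\ge\varepsilon|\nabla g_j(v)|$. With (2), this yields
$$\frac{\varepsilon\, g_j(e)}{|e|}\le g_j(v)\le|\nabla g_j(v)|\le\frac{g_j(e)}{\varepsilon}. \tag{4}$$
Since $g_j(e)\to g(e)>0$, the functions $(\varphi\circ\alpha_{g_j})\,w_{g_j}$ are uniformly bounded on $\Omega$, whatever the signs of $p$ and $q$. The bounded convergence theorem gives the remaining claims. ∎

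### Step 2. Finitely many atoms

**Lemma 2.** *Let $\mu=\sum_{i=1}^Nc_i\delta_{u_i}$ be a probability measure, with distinct $u_i\in U$ and $c_i>0$. Then $m_g=\lambda\mu$ for some $g\in\mathcal G$ and $\lambda\in(0,\infty)$.*

*Proof.* For $t\in\Delta$ and $x\in\operatorname{int}C$, put
$$g_t(x)=\min_{i:\,t_i>0}\frac{-u_i\cdot x}{t_i}=\Big(\max_{i}\frac{t_i}{|u_i\cdot x|}\Big)^{-1}.$$
The first expression shows that $g_t\in\mathcal G$. The second shows that $g_t(x)$ is continuous in $t\in\Delta$.

Wherever $g_t$ is differentiable, its gradient is $-u_i/t_i$ for an index $i$ attaining the minimum. Therefore
$$m_{g_t}=\sum_i a_i(t)\,\delta_{u_i},\qquad\text{with } a_i(t)=0\text{ if }t_i=0 .$$
Apply Lemma 1 with $\varphi$ equal to $1$ at $u_i$ and to $0$ at the other atoms. It shows that each $a_i$ is finite and continuous on $\Delta$.

Put $a=\sum_i a_i>0$, and consider the closed sets $F_i=\{t\in\Delta: a_i(t)\ge c_i\,a(t)\}$. For every $t\in\Delta$,
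$$\sum_{i:\,t_i>0}a_i(t)=a(t)\ge\sum_{i:\,t_i>0}c_i\,a(t),$$
so $t\in F_i$ for some $i$ with $t_i>0$. By (F3), there is a $t$ with $a_i(t)\ge c_i\,a(t)$ for all $i$. Both sides sum to $a(t)$, so equality holds for all $i$. Thus $m_{g_t}=a(t)\mu$. ∎

### Step 3. General measures

**Lemma 3.** *The conclusion of Lemma 2 holds for every Borel probability measure $\mu$ on $U$.*

*Proof.* Partition $U$ into finitely many Borel sets of diameter less than $1/j$, and move the mass of each set to one of its points. This gives finitely supported probability measures $\mu_j$ on $U$ with $\int\varphi\,d\mu_j\to\int\varphi\,d\mu$ for all continuous $\varphi$ on $S^{n-1}$.

By Lemma 2, $m_{g_j}=\lambda_j\mu_j$ for some $g_j\in\mathcal G$ and $\lambda_j\in(0,\infty)$. Multiplying $g_j$ by a constant only changes $\lambda_j$, so we may assume $g_j(e)=1$. Then $0<g_j(x)\le|x|$ by (2).

By (F2), after passing to a subsequence, $g_j\to g$ pointwise and $\lambda_j\to\lambda\in[0,\infty]$. The limit $g$ is concave, homogeneous and nonnegative, with $g(e)=1$. For $x\in\operatorname{int}C$ and small $s>0$ we have $g(x)\ge g(se)+g(x-se)\ge s$. Hence $g\in\mathcal G$.

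By Lemma 1, for every continuous $\varphi$ with support in $U$,
$$\int\varphi\,dm_g=\lim_{j\to\infty}\lambda_j\int\varphi\,d\mu_j,$$
and the left side is finite. Choosing $\varphi$ with $\int\varphi\,d\mu>0$ shows that $\lambda<\infty$. Letting $\varphi$ vary then shows that $m_g=\lambda\mu$ on $U$. Finally, the first claim of Lemma 1 gives
$$0<|m_g|\le\lim_{j\to\infty}\lambda_j=\lambda=m_g(U).$$
So $\lambda>0$, and $m_g$ has no mass outside $U$. ∎

### Step 4. The set $K$

Let $\mu$ be as in the Theorem. Apply Lemma 3 to $\mu/\mu(U)$. Since $m_{sg}=s^{p-q}m_g$ and $p\neq q$, we can rescale to obtain $g\in\mathcal G$ with $m_g=\mu$. This is the only use of $p\ne q$.

Let $\omega$ be the given compact set if there is one, and let $\omega=U$ otherwise. Since $w_g>0$ and $m_g$ is concentrated on $\omega$, the set
$$D=\{v\in\Omega: g\text{ is differentiable at }v\text{ and }\alpha_g(v)\in\omega\}$$
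has full measure in $\Omega$. Define
$$K=\{x\in C:\ \nabla g(v)\cdot x\ge1\text{ for all }v\in D\}.$$
Clearly $o\notin K$. By (1), $K$ contains $x/g(x)$ for every $x\in\operatorname{int}C$. By construction, $K$ is determined by $\omega$, and hence is $C$-compatible.

Let $v\in D$. The point $v/g(v)\in K$ lies on the hyperplane $\{x:\nabla g(v)\cdot x=1\}$. So $\rho_K(v)=1/g(v)$, and $\alpha_g(v)$ is an outer normal of $K$ at this point.

Conversely, let $u\in U$ be any outer normal of $K$ at $v/g(v)$. Then $u\cdot x\le h_K(u)\,g(x)$ on $\operatorname{int}C$, with equality at $x=v$. Differentiating at $v$ gives $u=h_K(u)\nabla g(v)$. Since $h_K(u)=u\cdot v/g(v)<0$, we get
$$u=\alpha_g(v),\qquad -h_K(u)=1/|\nabla g(v)| .$$
Thus $\widetilde C_q(K,\cdot)$ is the image of $\kappa g^{-q}\,dv$ under $\alpha_g$. For every Borel set $\eta\subset U$, it follows that
$$\widetilde C_{p,q}(K,\eta)=\kappa\int_{\alpha_g^{-1}(\eta)}|\nabla g|^p\,g^{-q}\,dv=m_g(\eta)=\mu(\eta).$$

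Finally, suppose that $\omega$ is compact, and let $x\in C\setminus K$. For some $v\in D$, using (3) and (2),
$$1>\nabla g(v)\cdot x\ge\varepsilon\,|\nabla g(v)|\,|x|\ge\frac{\varepsilon\, g(e)}{|e|}\,|x| .$$
So $C\setminus K$ is bounded, and $K$ is $C$-full. This proves the Theorem. ∎

## 3. Remarks

These remarks are not needed for the proof above.

**Remark 1 (Lemma 2 without topology).** A finite-dimensional version of the functional used in [1] can replace (F3). Define $g_t$ and $a_i(t)$ as before for all $t\in(0,\infty)^N$, and put $\rho_t=1/g_t$. Let $Q(t)$ be the $q$-th power mean of $\rho_t$ over $\Omega$. Let $P(t)$ be the $p$-th power mean of the $t_i$ with weights $c_i$. Exponent $0$ means the geometric mean.

Take $\varepsilon$ from (3) for $\{u_1,\dots,u_N\}$. Raising a coordinate $t_i<\varepsilon\max_kt_k$ to the value $\varepsilon\max_kt_k$ leaves $\rho_t$ unchanged and increases $P$. So the continuous, scale-invariant function $Q/P$ attains its global minimum at some $t\in[\varepsilon,1]^N$.

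The function $\rho_t(v)=\max_i t_i/|u_i\cdot v|$ is Lipschitz in $t$, uniformly in $v\in\Omega$, and lies between $\max_k t_k$ and $\max_k t_k/\varepsilon$. For almost every $v$, the maximizing index is unique. We may therefore differentiate under the integral sign. At the minimum,
$$0=t_i\,\partial_i\log\frac QP=\frac{t_i^p\,a_i(t)}{\kappa\int_\Omega\rho_t^q\,dv}-\frac{t_i^p\,c_i}{\sum_kc_kt_k^p}.$$
Hence the $a_i(t)$ are proportional to the $c_i$, as required.

**Remark 2 (the case $p=q$).** For $p=q$, the same proof gives a set $K$ with $\widetilde C_{p,p}(K,\cdot)=\lambda\mu$ for some $\lambda>0$. The factor cannot be dropped. Indeed, $-h_K(u)=\rho_K(v)|u\cdot v|$ for $v\in\alpha_K^*(\{u\})$, so every $C$-compatible $K$ satisfies
$$\widetilde C_{p,p}(K,\{u\})\le\kappa\int_\Omega|u\cdot v|^{-p}\,dv<\infty .$$
A sufficiently large multiple of $\delta_u$ is therefore never attained. So the problem is solvable for all nonzero finite measures if and only if $p\ne q$.

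## References

1. W. Ai, Y. Yang, D. Ye, *The $L_p$ dual Minkowski problem for unbounded closed convex sets*, arXiv:2404.09804.
2. W. Ai, D. Ye, B. Zhu, *The $L_p$ Minkowski problem for $C$-close sets: existence and continuity*, arXiv:2609.23962.
3. L. Chen, Q. Tu, *Regularities for solutions to the $L_p$ dual Minkowski problem for unbounded closed sets*, arXiv:2403.00651.
4. B. Knaster, C. Kuratowski, S. Mazurkiewicz, *Ein Beweis des Fixpunktsatzes für $n$-dimensionale Simplexe*, Fund. Math. 14 (1929), 132–137.
5. N. Li, D. Ye, B. Zhu, *The dual Minkowski problem for unbounded closed convex sets*, Math. Ann. 388 (2024).
6. D. McGinnis, S. Zerbib, *Using the KKM theorem*, arXiv:2408.03921.
7. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
8. R. Schneider, *A Brunn–Minkowski theory for coconvex sets of finite volume*, Adv. Math. 332 (2018), 199–234.
9. R. Schneider, *Minkowski type theorems for convex sets in cones*, Acta Math. Hungar. 164 (2021), 282–295.
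10. R. Schneider, *Pseudo-cones*, Adv. in Appl. Math. 155 (2024), 102657.
11. R. Schneider, *A weighted Minkowski theorem for pseudo-cones*, Adv. Math. 450 (2024), 109760.
12. R. Schneider, *Weighted cone-volume measures of pseudo-cones*, Acta Math. Sci. Ser. B 45 (2025), 40–51; arXiv:2407.05095.
13. R. Schneider, *Radial measures of pseudo-cones*, arXiv:2601.06594.
14. J. Yang, D. Ye, B. Zhu, *On the $L_p$ Brunn–Minkowski theory and the $L_p$ Minkowski problem for $C$-coconvex sets*, Int. Math. Res. Not. IMRN (2023).
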